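\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rhob}{\bar{\rho}}
\newcommand{\Ab}{\bar{A}}
\newcommand{\Qi}{\Q_{\infty}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
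\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{Iwasawa invariants in Hida families via reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $\rhob$ be a two-dimensional modular
representation of $G_{\Q}$ over a finite field of characteristic $p$.
We suppose that $\rhob$ is absolutely irreducible, and that its
restriction to a decomposition group at $p$ is non-scalar and has an
unramified quotient of dimension one. Fix such a quotient; there is
a choice to be made only if $\rhob$ is unramified at $p$. The
{\it Hida family} $\HH(\rhob)$ consists of the $p$-ordinary $p$-stabilized
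newforms, of any weight $k\geq 2$, level and character, whose Galois
representation and ordinary quotient reduce to these data.

Fix also an integer $i$ with $0\leq i\leq p-2$, and let $\omega$ be the
Teichm\"uller character. For $f\in\HH(\rhob)$ we write
$\mu^{\alg}(f),\lambda^{\alg}(f)$ for the Iwasawa invariants of the
cyclotomic Selmer group of $f\otimes\omega^i$, and
$\mu^{\an}(f),\lambda^{\an}(f)$ for those of its $p$-adic $L$-function,
taken with a canonical period. The purpose of this paper is to give a
short proof of the following two theorems of Emerton, Pollack and Weston
\cite{EPW}.

\begin{mthm}\label{mthm:1}
Let $*\in\{\alg,\an\}$. Then $\mu^*(f)$ vanishes either for every
$f\in\HH(\rhob)$ or for none. (In the first case we write $\mu^*(\rhob)=0$.)
\end{mthm}

\begin{mthm}\label{mthm:2}
For a prime $\ell\neq p$, the $\lambda$-invariant of the Euler factor of
$f\otimes\omega^i$ at $\ell$ takes a single value $e_\ell(\fa)\geq 0$ as $f$
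runs over a branch $\T(\fa)$ of $\HH(\rhob)$. If $\mu^*(\rhob)=0$, and if
$f_j$ is a form of tame level $N_j$ on the branch $\T(\fa_j)$ for $j=1,2$, then
$$\lambda^*(f_1)-\lambda^*(f_2)=
\sum_{\ell\mid N_1N_2}\bigl(e_\ell(\fa_2)-e_\ell(\fa_1)\bigr).$$
\end{mthm}

As in \cite{EPW}, these have the following consequences.

\begin{mcor}\label{mcor:1}
If $\mu^{\alg}(\rhob)=\mu^{\an}(\rhob)=0$, then the main conjecture for
$f\otimes\omega^i$ holds either for every $f\in\HH(\rhob)$ or for none.
\end{mcor}

\begin{mcor}\label{mcor:2}
If $\mu^*(\rhob)=0$, then $\lambda^*(f)$ depends only on the branch of $f$.
It takes its least value on every branch whose tame level is the tame
conductor of $\rhob$.
\end{mcor}

\subsection{Modular symbols and Ihara's lemma}

The general plan is that of Vatsal \cite{Vatsal} and Greenberg--Vatsal
\cite{GV}: once the Euler factors at the bad primes are removed, what remains
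modulo $p$ should depend only on $\rhob$. On the analytic side there are two
obstacles. The forms may have different weights, and removing Euler factors
might change the canonical period.

In \cite{EPW} the first obstacle is overcome by constructing two-variable
$p$-adic $L$-functions, both on each branch and on unions of branches.
We use instead the fact that the constant coefficient of the modular symbol of
$f$ is, modulo $p$, a symbol of weight two. This device is familiar from
the work of Hida \cite{Hida2} and Ash--Stevens \cite{AS}, and Pollack and Weston
\cite{PW} combined it with multiplicity one to compare Mazur--Tate elements in
different weights. It removes families from the comparison altogether, as
was asked for in \cite[\S1.2]{EPW}.

The second obstacle is the serious one, and it calls for a form of Ihara's lemma.
The standard proofs of that lemma use the geometry of modular curves over
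finite fields \cite{Ihara} or the congruence subgroup property for
$\SL_2(\Z[1/\ell])$ \cite{Ribet}. At primes already dividing the level,
\cite[\S4.5]{EPW} needs in addition an exact sequence of Wiles and an analysis
of the special fibre of $J_1(Np)$. Recent work on congruences between
$p$-adic $L$-functions, such as \cite{CL}, still quotes the lemma.

Our main point is that the statement needed here has an elementary proof of
less than a page, which is the same whether or not $\ell$ divides the level.
A mod $p$ symbol killed by an Euler factor at $\ell$ is invariant under a
dilation $r\mapsto\ell^nr$. Dirichlet's theorem then shows that, up to boundary
symbols, it is invariant under $r\mapsto r+1/p$. So it is killed by $U_p$ up to
boundary symbols, which is incompatible with ordinarity. Moving a matrix entry
to a well-chosen prime is an idea taken from work on the congruence
subgroup problem \cite{Mennicke,Serre}, and Khare \cite{Khare} has approached
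Ihara's lemma through modular symbols. We do not know an earlier source for
the argument with $U_p$.

\subsection{Residual Selmer groups}

The algebraic argument of \cite{EPW} uses level lowering, Kato's cotorsion
theorem, the surjectivity theorem of \cite{GV}, and Greenberg's theorem
on submodules of finite index. One can avoid level lowering by following
\cite{GV} more closely; see \cite{Kidwell}. We obtain everything that is needed
from one application of global duality to $\rhob$ itself. This half of the paper
is a streamlining of known ideas. In particular, residual Selmer groups
have been studied in the same spirit by Lim--Sujatha \cite{LS} and
Nuccio--Sujatha \cite{NS}.

\subsection{Overview of the paper}

Section~\ref{sec:hida} defines the invariants $e_\ell$.
Sections~\ref{sec:alg} and~\ref{sec:an} are independent of one another and
treat the algebraic and the analytic invariants. Section~\ref{sec:app} deduces
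the results stated above.

Apart from standard facts about newforms, their periods and their Galois
representations, the proofs of the theorems use Poitou--Tate duality with the
Euler characteristic formulas, the theorems of Dirichlet and Chebotarev, and mod $p$
multiplicity one for $J_1(Mp)$ (Theorem~\ref{thm:multone}). The last of these is an
outside input in \cite{EPW} as well. Hida theory serves only to say what a branch is.

\subsection*{Notation}

We fix embeddings of $\bar{\Q}$ in $\mathbf{C}$ and in $\bar{\Q}_p$.
The theorems compare two forms at a time, so we fix $f_1,f_2\in\HH(\rhob)$,
of tame levels $N_1,N_2$. Let $\Sigma$ be a non-empty finite set of primes,
not containing $p$, which contains the primes dividing $N_1N_2$.
Let $K$ be a finite extension of $\Q_p$, with integers $\OO$, uniformizer $\pi$
and residue field $\F$, large enough that $f_1,f_2$ are defined over $\OO$ and
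$\rhob$ over $\F$. Enlarging $K$ affects neither $\lambda$ nor the
vanishing of $\mu$. Dimensions are taken over $\F$.

The letter $f=\sum a_nq^n$ stands for either of the two forms. It has
weight $k$, level $Np^s$ with $p\nmid N$ and $s\geq1$, and character $\chi$,
where $\chi(m)=0$ if $(m,Np)>1$. Let $V_f$ be its Galois representation, normalized
so that an arithmetic Frobenius at $m\nmid Np$ has trace $a_m$ and
determinant $\chi(m)m^{k-1}$, and let $T_f$ be a stable lattice. At $p$ this
lattice has an unramified free quotient of rank one on which Frobenius acts by
the unit $a_p$ \cite{Wiles88}. By the definition of $\HH(\rhob)$, the reduction
$\alpha\in\F^\times$ of $a_p$ is therefore independent of $f$.

Let $\Qi=\bigcup\Q_n$ be the cyclotomic $\Z_p$-extension, with Galois group
$\Gamma$, and let $[x]\in\Gamma$ be the image of $x\in\Z_p^\times$.
For $g$ in $\OO[[\Gamma]]$ or $\F[[\Gamma]]$, let $\ord(g)\leq\infty$ be the
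valuation of its image in $\F[[\Gamma]]\cong\F[[T]]$. This is the
$\lambda$-invariant of $g$ if its $\mu$-invariant vanishes, and is infinite
otherwise. Accordingly we set
$$n^*(f)=\begin{cases}\lambda^*(f)&\text{if }\mu^*(f)=0,\\
\infty&\text{otherwise.}\end{cases}$$

\section{Euler factors in Hida families}\label{sec:hida}

\subsection{Euler factors}

For a prime $\ell\neq p$ put
$$P_\ell(f,X)=1-a_\ell X+\chi(\ell)\ell^{k-1}X^2,\qquad
e_\ell(f)=\ord P_\ell\bigl(f,\omega^i(\ell)\ell^{-1}[\ell]\bigr).$$
Let $d_\ell(f)$ be the multiplicity of $\ell^{i-1}$ as a root of
$P_\ell(f,X)\bmod\pi$, and let $s_\ell$ be the number of places of $\Qi$ above
$\ell$. Then $s_\ell$ is a power of $p$, and $[\ell]$ is the $s_\ell$-th power of
a topological generator of $\Gamma$. Hence $\ord([\ell]-1)=s_\ell$ and
\begin{equation}\label{eq:e}
e_\ell(f)=s_\ell\,d_\ell(f)<\infty.
\end{equation}
If $\ell\nmid N$, then $P_\ell(f,X)\bmod\pi$, and with it $e_\ell(f)$, is
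determined by $\rhob$. For every $\ell\neq p$, Carayol's theorem \cite{Carayol}
describes $P_\ell$ in terms of inertia coinvariants:
\begin{equation}\label{eq:carayol}
P_\ell(f,X)=\det\bigl(1-X\Frob_\ell\mid (V_f)_{I_\ell}\bigr).
\end{equation}

\subsection{Branches}

A branch $\T(\fa)$ is the irreducible component attached to a minimal prime
$\fa$ of the ordinary Hecke algebra. By Hida's theory of newforms it corresponds
to a primitive $\Lambda$-adic form (\cite[\S3]{Hida1}, \cite[\S1]{Hida2},
\cite[\S1]{Wiles88}). Thus there are an integer $N(\fa)$, a local domain
$\mathbf{I}$ finite over $\Z_p[[\Gamma]]$, and a series
$\sum \mathbf{a}_nq^n\in\mathbf{I}[[q]]$, such that every form on the branch has tame
level $N(\fa)$ and is the image of this series under a local homomorphism
$\mathbf{I}\to\bar{\Z}_p$.

\begin{lemma}\label{lem:branch}
The integer $e_\ell(f)$ depends only on the branch $\T(\fa)$ of $f$.
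\end{lemma}

\begin{proof}
For $\ell\nmid N(\fa)$ it depends only on $\rhob$. For $\ell\mid N(\fa)$ we have
$P_\ell(f,X)=1-a_\ell X$. So $d_\ell(f)$ is $0$ if $1-\ell^{i-1}\mathbf{a}_\ell$ is a
unit of $\mathbf{I}$, and $1$ otherwise.
\end{proof}

\section{Algebraic Iwasawa invariants}\label{sec:alg}

\subsection{Selmer groups of modular forms}

Let $A=(V_f/T_f)\otimes\omega^i$, and let
$$0\to A'\to A\to A''\to0$$
be the filtration at $p$ given by the unramified quotient of $T_f$.
Write $\Ab,\Ab',\Ab''$ for the $\pi$-torsion submodules. The Galois module $\Ab$,
together with its filtration, is independent of $f$.

Let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside
$\Sigma\cup\{p,\infty\}$, and put $G=\Gal(\Q_\Sigma/\Qi)$. For a finite place $v$ of
$\Qi$ let $G_v\supset I_v$ be the local Galois and inertia groups. Let $v_p$ be
the place above $p$, and write $v\mid\Sigma$ for the finitely many places above
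$\Sigma$. The Selmer group of \cite{EPW} is
$$\Sel(f)=\ker\Bigl(H^1(G,A)\to H^1(I_{v_p},A'')\oplus
\bigoplus_{v\mid\Sigma}H^1(G_v,A)\Bigr).$$
By the structure theory of $\OO[[\Gamma]]$-modules, $\mu^{\alg}(f)=0$ exactly when
$\Sel(f)[\pi]$ is finite, and $\lambda^{\alg}(f)$ is then the $\OO$-corank of
$\Sel(f)$. We begin with a local computation, as in \cite[Prop.~2.4]{GV}.

\begin{lemma}\label{lem:local}
For $\ell\neq p$ we have $\sum_{v\mid\ell}\dim H^1(G_v,A)[\pi]=e_\ell(f)$.
\end{lemma}

\begin{proof}
We have $I_v=I_\ell$, and $D=G_v/I_v$ is the prime-to-$p$ part of the procyclic
group generated by $\Frob_\ell$. Hence
$$H^1(G_v,A)=H^1(I_\ell,A)^D=A_{I_\ell}(-1)^D.$$
This is a direct summand of a quotient of $A(-1)$, so it is divisible. Its
corank is the number of eigenvalues of $\Frob_\ell$ on
$(V_f\otimes\omega^i)_{I_\ell}(-1)$ which reduce to $1$. By \eqref{eq:carayol}
that number is $d_\ell(f)$. Now apply \eqref{eq:e}.
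\end{proof}

\subsection{The residual Selmer group}

Define
$$R=\ker\bigl(H^1(G,\Ab)\to H^1(I_{v_p},\Ab'')\bigr).$$
This space is the same for $f_1$ and $f_2$. Put $\Ab^*=\Hom(\Ab,\mu_p)$.
Since $\rhob$ is irreducible and $\Gamma$ is pro-$p$, we have
\begin{equation}\label{eq:h0}
H^0(G,\Ab)=H^0(G,\Ab^*)=0.
\end{equation}
In particular $H^0(G,A)=0$. The group $I_{v_p}$ acts on $A''$ through $\omega^i$, so
$H^0(I_{v_p},A'')$ is $A''$ or $0$, and in either case is divisible.
The cohomology sequences for multiplication by $\pi$ thus give
\begin{equation}\label{eq:torsion}
H^1(G,\Ab)=H^1(G,A)[\pi],\qquad H^1(I_{v_p},\Ab'')=H^1(I_{v_p},A'')[\pi],
\end{equation}
as well as surjections $H^1(G_v,\Ab)\to H^1(G_v,A)[\pi]$. It follows that
\begin{equation}\label{eq:selpi}
\Sel(f)[\pi]=\ker\Bigl(R\to\bigoplus_{v\mid\Sigma}H^1(G_v,A)[\pi]\Bigr).
\end{equation}

\begin{prop}\label{prop:duality}
If $R$ is finite, then $H^2(G,\Ab)=0$ and the map
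$$H^1(G,\Ab)\to H^1(G_{v_p},\Ab'')\oplus\bigoplus_{v\mid\Sigma}H^1(G_v,\Ab)$$
is surjective.
\end{prop}

\begin{proof}
Put $G_n=\Gal(\Q_\Sigma/\Q_n)$, and let $w$ run over the places of $\Q_n$ above
$\Sigma\cup\{p,\infty\}$. Define $L_w\subset H^1(\Q_{n,w},\Ab)$ to be the image of
$H^1(\Q_{n,w},\Ab')$ if $w\mid p$, and zero otherwise. Let $S_n\subset H^1(G_n,\Ab)$ be
the Selmer group for these conditions. The dual Selmer group is
$$S_n^*=\ker\bigl(H^1(G_n,\Ab^*)\to H^1(\Q_{n,p},(\Ab')^*)\bigr).$$
Poitou--Tate duality \cite[(8.6.10)]{NSW} gives an exact sequence
\begin{multline}\label{eq:PT}
H^1(G_n,\Ab)\to\bigoplus_w H^1(\Q_{n,w},\Ab)/L_w\to(S_n^*)^\vee\\
\to H^2(G_n,\Ab)\to\bigoplus_wH^2(\Q_{n,w},\Ab).
\end{multline}
In view of \eqref{eq:h0}, the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} reads
$$\dim S_n-\dim S_n^*=\sum_w\bigl(\dim L_w-\dim H^0(\Q_{n,w},\Ab)\bigr).$$
The $p^n$ real places contribute $-p^n$, because $\rhob$ is odd. The place above $p$
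contributes $p^n+O(1)$, by the local Euler characteristic formula for $\Ab'$.
The remaining places are bounded in number and contribute $O(1)$.
By \eqref{eq:h0}, restriction embeds $S_n$ in $R$. Hence $\dim S_n^*$ is bounded.

The restriction maps $S_n^*\to S_{n+1}^*$ are injective by \eqref{eq:h0}, and so are
bijective for large $n$. Restriction followed by corestriction is multiplication
by $p$. Thus the corestriction maps $S_{n+1}^*\to S_n^*$ vanish for large $n$.

Now take the direct limit of \eqref{eq:PT} under restriction. The transition maps
on $(S_n^*)^\vee$ are dual to corestriction, so this term has limit zero.
So does the last term, since $p$ is odd and $G_v$ has $p$-cohomological dimension
at most one for every finite $v$. Finally, the summand at $p$ of the second term has as its
limit the image of $H^1(G_{v_p},\Ab)$ in $H^1(G_{v_p},\Ab'')$. This is the whole group,
because $H^2(G_{v_p},\Ab')=0$.
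\end{proof}

\subsection{Iwasawa invariants}

\begin{thm}\label{thm:alg}
We have $n^{\alg}(f)+\sum_{\ell\in\Sigma}e_\ell(f)=\dim R$.
\end{thm}

\begin{proof}
By \eqref{eq:selpi} and Lemma~\ref{lem:local}, both sides are infinite if $R$ is.
Suppose that $R$ is finite. Proposition~\ref{prop:duality} shows that the map in
\eqref{eq:selpi} is onto, so that
$$\dim\Sel(f)[\pi]=\dim R-\sum_{\ell\in\Sigma}e_\ell(f).$$
It remains to prove that $\Sel(f)$ is divisible, for then the left side is its corank.

Let $x\in\Sel(f)$. As $H^2(G,\Ab)=0$, we may write $x=\pi y$ with $y\in H^1(G,A)$.
For $v\mid\Sigma$ the image of $y$ in $H^1(G_v,A)$ is killed by $\pi$, and so comes from
$H^1(G_v,\Ab)$. By \eqref{eq:torsion}, the image of $y$ in $H^1(I_{v_p},A'')$ is a
$G_{v_p}$-invariant element of $H^1(I_{v_p},\Ab'')$. It comes from $H^1(G_{v_p},\Ab'')$,
since $G_{v_p}/I_{v_p}\cong\hat{\Z}$ has cohomological dimension one.
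Proposition~\ref{prop:duality} now provides $z\in H^1(G,\Ab)$ with the same local
images as $y$. Then $y-z\in\Sel(f)$ and $\pi(y-z)=x$.
\end{proof}

\section{Analytic Iwasawa invariants}\label{sec:an}

\subsection{Modular symbols modulo $p$}

The group $\GL_2(\Q)$ acts on the functions $\varphi:\PP^1(\Q)\to\F$ with
$\varphi(\infty)=0$ by
$$(\varphi|g)(r)=\varphi(gr)-\varphi(g\infty).$$
Note that affine maps act simply by substitution. We call $\varphi$ a {\it symbol}
if it is fixed by some principal congruence subgroup $\Gamma(L)$.
If $\varphi|\gamma=\varphi$, then
$$c_\varphi(\gamma)=\varphi(\gamma r)-\varphi(r)$$
is independent of $r\in\PP^1(\Q)$. Thus $c_\varphi$ is a homomorphism on the
stabilizer of $\varphi$, and it kills every element with a fixed point in $\PP^1(\Q)$.
We call $\varphi$ a {\it boundary symbol} if $c_\varphi$ vanishes on some $\Gamma(L)$.
The symbols and the boundary symbols form $\GL_2(\Q)$-stable subspaces, because
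every conjugate of $\Gamma(L)$ contains some $\Gamma(L')$.

Let $\varepsilon$ be the primitive $\F$-valued Dirichlet character such that
$\det\rhob(\Frob_m)=\varepsilon(m)m$ for almost all primes $m$. If $L$ is a multiple of
its conductor, we say that $\varphi$ has {\it level $L$} if
$\varphi|\gamma=\varepsilon(d)\varphi$ for all $\gamma=\smat abcd\in\Gamma_0(L)$.
Such a symbol is {\it periodic}: $\varphi(r+1)=\varphi(r)$. For a prime $m$,
define operators on periodic symbols by
$$(U_m\varphi)(r)=\sum_{a\bmod m}\varphi\Bigl(\frac{r+a}m\Bigr),\qquad
(V_m\varphi)(r)=\varphi(mr).$$
One sees at once that $V_m$ takes level $L$ to level $Lm$, and that
\begin{equation}\label{eq:UV}
U_mV_m=m,\qquad V_mV_\ell=V_\ell V_m,\qquad U_mV_\ell=V_\ell U_m\quad(\ell\neq m).
\end{equation}

\begin{definition}
Let $\MM(\rhob)$ be the space of periodic symbols $\varphi$ such that
$U_p\varphi=\alpha\varphi$ and, for all but finitely many primes $m$,
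\begin{equation}\label{eq:eigen}
U_m\varphi+\varepsilon(m)V_m\varphi=\tr\rhob(\Frob_m)\,\varphi.
\end{equation}
By \eqref{eq:UV} this space is stable under $V_\ell$ for all $\ell\neq p$.
\end{definition}

\begin{lemma}\label{lem:boundary}
The only boundary symbol in $\MM(\rhob)$ is zero.
\end{lemma}

\begin{proof}
Suppose that $\varphi\in\MM(\rhob)$ is non-zero and constant on $\Gamma(L)$-orbits.
We may take $L$ divisible by $p$ and by the conductor of $\varepsilon$.
Let $m\equiv1\bmod L$ be prime, and let $r=x/y$ be in lowest terms. Each of the
vectors $(x+Lay,my)$ and $(mx,y)$ is congruent to $(x,y)$ modulo $L$ and has content
$1$ or $m$. Primitive vectors congruent modulo $L$ are $\Gamma(L)$-equivalent,
so the points $(r+La)/m$ and $mr$ all lie in the orbit of $r$.
Hence $U_m\varphi+V_m\varphi=(m+1)\varphi=2\varphi$.

By \eqref{eq:eigen} and Chebotarev's theorem, every element of
$\rhob(G_{\Q(\mu_L)})$ has trace $2$ and determinant $1$. This group is then a
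normal $p$-subgroup of the image of $\rhob$, and so is trivial by irreducibility.
Thus $\rhob$ has abelian image, contrary to absolute irreducibility.
\end{proof}

\subsection{Construction of $p$-adic $L$-functions}

Let $\pm$ be the sign of $(-1)^i$. For $r\in\PP^1(\Q)$ and $P\in\Z[z]$ of degree at
most $k-2$, put
$$\Phi(r,P)=\frac1{\Omega}\Bigl(\int_\infty^rf(z)P(z)\,dz\pm
\int_\infty^{-r}f(z)P(-z)\,dz\Bigr).$$
For suitable $\Omega\in\mathbf{C}^\times$ these numbers generate a non-zero, finitely
generated subgroup of the coefficient field of $f$ \cite{Shimura,MTT}.
We take $\Omega$ to be a {\it canonical period}, which means that the
$\OO$-module they generate is $\OO$.

For $\gamma=\smat abcd\in\Gamma_0(Np^s)$ and every prime $m$ we have
\begin{gather*}
f(\gamma z)=\chi(d)(cz+d)^kf(z),\\
a_mf(z)=\frac1m\sum_{a\bmod m}f\Bigl(\frac{z+a}m\Bigr)+\chi(m)m^{k-1}f(mz).
\end{gather*}
Integrating these identities gives
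\begin{align}
\Phi(\gamma r,1)-\Phi(\gamma\infty,1)&=\chi(d)\,\Phi\bigl(r,(cz+d)^{k-2}\bigr),
\label{eq:gamma}\\
a_m\Phi(r,1)&=\sum_{a\bmod m}\Phi\Bigl(\frac{r+a}m,1\Bigr)+\chi(m)m^{k-2}\Phi(mr,1),
\label{eq:hecke}\\
a_p\Phi(r,P)&=\sum_{a=0}^{p-1}\Phi\Bigl(\frac{r+a}p,P(pz-a)\Bigr).
\label{eq:up}
\end{align}
Define $\varphi_f(r)=\Phi(r,1)\bmod\pi$. Clearly $\varphi_f(-r)=\pm\varphi_f(r)$.

\begin{prop}\label{prop:weight}
The function $\varphi_f$ is a non-zero element of $\MM(\rhob)$ of level $Np$.
\end{prop}

\begin{proof}
Since $P(pz-a)\equiv P(-a)\bmod p$, equation \eqref{eq:up} expresses
$a_p\Phi(r,P)\bmod\pi$ as a linear combination of values of $\varphi_f$.
As $a_p$ and some $\Phi(r,P)$ are units, $\varphi_f\neq0$.

The character $\chi(d)d^{k-2}$ of $(\Z/Np^s)^\times$ reduces to $\varepsilon$.
The conductor of $\varepsilon$ thus divides $Np$, because $\F^\times$ has no $p$-torsion.
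In \eqref{eq:gamma} we have $p\mid c$, so $\varphi_f$ has level $Np^s$.
By \eqref{eq:hecke} it lies in $\MM(\rhob)$.

Since $\varphi_f=\alpha^{-1}U_p\varphi_f$, it now suffices to show that $U_p$ takes a symbol
$\varphi$ of level $Np^{t+1}$ to one of level $Np^t$ when $t\geq1$.
The function $\varphi_0(r)=\varphi(r/p)$ transforms by $\varepsilon(d)$ under the subgroup
of $\Gamma_0(Np^t)$ defined by $p\mid b$. The matrices $\tau_x=\smat1x01$ with $0\leq x<p$
represent the right cosets of this subgroup, and $\varepsilon(d)$ is a character of
$\Gamma_0(Np^t)$ which is trivial on them. Hence $U_p\varphi=\sum_x\varphi_0|\tau_x$
has level $Np^t$.
\end{proof}

For $\varphi\in\MM(\rhob)$, the relation $U_p\varphi=\alpha\varphi$ shows that
$\nu_\varphi(a+p^n\Z_p)=\alpha^{-n}\varphi(a/p^n)$ defines a measure on $\Z_p^\times$. Set
$$\LL(\varphi)=\int_{\Z_p^\times}\omega^{-i}(x)[x]^{-1}\,d\nu_\varphi(x)\in\F[[\Gamma]].$$
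For $\ell\neq p$ we have $\nu_{V_\ell\varphi}(W)=\nu_\varphi(\ell W)$ for every compact
open set $W$, and so
\begin{equation}\label{eq:LV}
\LL(V_\ell\varphi)=\omega^i(\ell)[\ell]\,\LL(\varphi).
\end{equation}
The same construction, with $\Phi(r,1)$ and $a_p$ in place of $\varphi(r)$ and $\alpha$,
is the definition of the $p$-adic $L$-function of $f\otimes\omega^i$ \cite{MTT}. Therefore
\begin{equation}\label{eq:nan}
n^{\an}(f)=\ord\LL(\varphi_f).
\end{equation}

\begin{remark}
Canonical periods are sometimes defined using the lattice spanned by the
polynomials $\binom{k-2}{j}z^j$. This lattice contains $1$, so by
Proposition~\ref{prop:weight} it yields the same periods. Some authors also integrate
$\omega^i(x)[x]$ rather than its inverse. For the Iwasawa invariants this only
replaces $i$ by $-i$ modulo $p-1$.
\end{remark}

\subsection{Comparisons}

We need two results in order to compare $f_1$ with $f_2$. The first is our form of
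Ihara's lemma; it is proved in section~\ref{subsec:ihara}.

\begin{thm}\label{thm:ihara}
Let $\ell\neq p$ be prime and let $Q\in\F[X]$ satisfy $Q(0)=1$. Then $Q(V_\ell)$ is
injective on $\MM(\rhob)$.
\end{thm}

The second is multiplicity one in weight two, which we quote.

\begin{thm}\label{thm:multone}
Let $M$ be prime to $p$, and let $\T$ be the ring generated by all the Hecke and diamond
operators on $H^1(X_1(Mp),\Z)$. Let $\m$ be a maximal ideal of $\T$ which contains $p$
but not $U_p$, and whose Galois representation is irreducible and is non-scalar on a
decomposition group at $p$. Then $H^1(X_1(Mp),\F_p)[\m]\cong J_1(Mp)[\m]$ has
dimension two over $\T/\m$.
\end{thm}

This is \cite[Thm.~2.1]{Wiles95} when the two diagonal characters at $p$ are distinct.
For the general non-scalar case see \cite{Buzzard} and \cite[Cor.~4.4, 4.5]{Wiese}.
By the Eichler--Shimura isomorphism, both eigenspaces of complex conjugation on
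$H^1(X_1(Mp),\Z_p)$ are faithful $\T\otimes\Z_p$-modules. So each of
$H^1(X_1(Mp),\F_p)^{\pm}[\m]$ is non-zero, and hence is a line over $\T/\m$.
Consequently, a homomorphism $\T\to\F$ with kernel $\m$ has a one-dimensional eigenspace
in each of $H^1(X_1(Mp),\F)^\pm$.

\begin{thm}\label{thm:an}
The quantity $n^{\an}(f)+\sum_{\ell\in\Sigma}e_\ell(f)$ is the same for $f=f_1$ and $f=f_2$.
\end{thm}

\begin{proof}
Put
$$\psi_f=\prod_{\ell\in\Sigma}P_\ell(f,\ell^{-1}V_\ell)\,\varphi_f\in\MM(\rhob).$$
By \eqref{eq:LV} and \eqref{eq:nan}, the quantity in question is $\ord\LL(\psi_f)$.
By Proposition~\ref{prop:weight} and Theorem~\ref{thm:ihara}, $\psi_f\neq0$.
So it is enough to show that $\psi_{f_1}$ and $\psi_{f_2}$ are proportional.

Let $M=N_1N_2\prod_{\ell\in\Sigma}\ell^2$. Equation \eqref{eq:hecke} gives
$$P_\ell(f,\ell^{-1}V_\ell)\varphi_f=\varphi_f-\ell^{-1}V_\ell U_\ell\varphi_f,$$
which is killed by $U_\ell$. Using \eqref{eq:UV} and \eqref{eq:hecke}, we see that both
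$\psi_{f_1}$ and $\psi_{f_2}$ lie in the space $E$ of symbols $\psi$ of level $Mp$ which
satisfy \eqref{eq:eigen} for all $m\nmid Mp$ and for which
$$U_p\psi=\alpha\psi,\qquad U_\ell\psi=0\quad(\ell\mid M),\qquad\psi(-r)=\pm\psi(r).$$

The group $\Gamma_1(Mp)$ is torsion free, and for $\psi\in E$ the homomorphism $c_\psi$ kills
its parabolic elements. Thus $c_\psi\in H^1(X_1(Mp),\F)$. The map $\psi\mapsto c_\psi$
is the usual restriction of a modular symbol to closed paths, so it commutes with
the Hecke operators, the diamond operators and complex conjugation.
It is injective on $E$ by Lemma~\ref{lem:boundary}. Its image lies in one eigenspace for
$\T$ and complex conjugation, and the associated maximal ideal has Galois
representation $\rhob$ and does not contain $U_p$. By Theorem~\ref{thm:multone},
$\dim E\leq1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ihara}}\label{subsec:ihara}

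We write $\varphi(r)\sim\varphi'(r)$ if the difference of these two functions of $r$
is a boundary symbol. This relation is preserved by affine substitutions in $r$.

\begin{lemma}\label{lem:root}
Let $q$ be a positive integer and let $\varphi$ be a periodic symbol such that
$\varphi(q^pr)=\varphi(r)$ for all $r$. Then $\varphi(qr)\sim\varphi(r)$.
\end{lemma}

\begin{proof}
The symbol $\theta(r)=\varphi(qr)-\varphi(r)$ is fixed by $\Gamma(L)$ for some multiple
$L$ of $pq$. Let $\gamma=\smat abcd\in\Gamma(L)$. Since $\theta(0)=0$, we have
$c_\theta(\gamma)=\theta(b/d)$, and we must show that this is zero. We may assume that
$b\neq0$.

For $x\in\Z$ the matrix $\smat10{Lx}1$ fixes $0$. Multiplying $\gamma$ by it on the left
therefore preserves $c_\theta(\gamma)$, while it replaces $(b,d)$ by $(b,d+Lbx)$.
As $d$ is prime to $Lb$, Dirichlet's theorem allows us to assume that $d=-m$ with $m$
a prime. Then $m\equiv-1\bmod pq$. In particular $m\nmid q$ and, since $p$ is odd,
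$p\nmid m-1$. Choose $e\geq1$ with $pe\equiv1\bmod(m-1)$. Then $q\equiv q^{pe}\bmod d$, so
$$\varphi(qb/d)=\varphi(q^{pe}b/d)=\varphi(b/d).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ihara}]
Let $\varphi\in\MM(\rhob)$ be killed by $Q(V_\ell)$. As $X$ is a unit in the finite ring
$\F[X]/(Q)$, the polynomial $Q$ divides $X^n-1$ for some positive multiple $n$ of $p-1$.
Putting $q=\ell^n$, we obtain
$$\varphi(qr)=\varphi(r),\qquad q\equiv1\bmod p.$$
Let $p^j$ be the exact power of $p$ dividing $q-1$, and let $t=p^{-j-1}$.
Then $(q^p-1)t$ is an integer, whereas $(q-1)t$ has order $p$ in $\Q/\Z$.

The translate $r\mapsto\varphi(r+t)$ is a periodic symbol. It is invariant under
$r\mapsto q^pr$, because
$$\varphi(q^pr+t)=\varphi\bigl(q^p(r+t)\bigr)=\varphi(r+t).$$
Applying Lemma~\ref{lem:root} to it, we find that
$$\varphi(qr+t)\sim\varphi(r+t)=\varphi(qr+qt).$$
Taking $qr+t$ as the new variable gives $\varphi(r)\sim\varphi\bigl(r+(q-1)t\bigr)$.
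It follows that $\varphi(r+a/p)\sim\varphi(r)$ for every integer $a$. Hence
$$\alpha\,\varphi(pr)=(U_p\varphi)(pr)=\sum_{a\bmod p}\varphi\Bigl(r+\frac ap\Bigr)
\sim p\,\varphi(r)=0.$$
Since $\alpha\neq0$, this shows that $\varphi$ is a boundary symbol.
By Lemma~\ref{lem:boundary}, $\varphi=0$.
\end{proof}

\section{The main theorems and applications}\label{sec:app}

\subsection{Proofs of the main theorems}

For either choice of $*$, Theorems~\ref{thm:alg} and~\ref{thm:an} give
$$n^*(f_1)+\sum_{\ell\in\Sigma}e_\ell(f_1)=n^*(f_2)+\sum_{\ell\in\Sigma}e_\ell(f_2).$$
The two sums are finite, so $n^*(f_1)$ is finite exactly when $n^*(f_2)$ is. As $f_1$ and
$f_2$ were arbitrary, this proves Theorem~\ref{mthm:1}. The terms with $\ell\nmid N_1N_2$
depend only on $\rhob$, and so cancel. Together with Lemma~\ref{lem:branch}, this proves
Theorem~\ref{mthm:2}.\qed

\subsection{The main conjecture and minimal branches}

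The corollaries follow much as in \cite{EPW}.

\begin{proof}[Proof of Corollary~\ref{mcor:1}]
By Kato's theorem \cite{Kato}, the characteristic power series of the dual of $\Sel(f)$
divides the $p$-adic $L$-function in $\OO[[\Gamma]][1/p]$. When both $\mu$-invariants
vanish, the main conjecture is thus equivalent to $\lambda^{\alg}(f)=\lambda^{\an}(f)$.
By Theorem~\ref{mthm:2}, the difference of these two integers is independent of $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{mcor:2}]
The first assertion is immediate from Theorem~\ref{mthm:2}. For the second, note that
\eqref{eq:carayol} may be computed on the torsion-free quotient of $(T_f)_{I_\ell}$.
So $P_\ell(f,X)\bmod\pi$ divides $\det(1-X\Frob_\ell\mid\rhob_{I_\ell})$, with equality
when $(V_f)_{I_\ell}$ and $\rhob_{I_\ell}$ have the same dimension.
The tame conductor of $V_f$ is $N$ \cite{Carayol}, and Swan conductors are unchanged by
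reduction \cite{Livne}. Hence, if $N_1$ is the tame conductor of $\rhob$, equality holds for
$f_1$ at every $\ell$. Then $e_\ell(f_2)\leq e_\ell(f_1)$ for all $\ell$, and so
$\lambda^*(f_1)\leq\lambda^*(f_2)$.
\end{proof}

By level lowering \cite{Diamond}, the branches singled out in Corollary~\ref{mcor:2} are
precisely those of minimal tame level.

\end{document}
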